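\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\title{Splitting Subspaces by Counting Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chen and Tseng's product formula for flags of subspaces of a finite field, and hence of the Splitting Subspace Conjecture, using a double count of hyperplanes and one $q$-Vandermonde sum.
\end{abstract}

\maketitle

\section{Introduction}

We give a short, self-contained proof of the main theorem of Chen and Tseng \cite[Theorem 3.3]{CT} in its full generality. That theorem counts certain flags of subspaces of a finite field. It was found in order to settle a conjecture of Ghorpade and Ram \cite{GR}, which addresses a question of Niederreiter \cite{N} about the following objects.

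\begin{Def}
Let $\F_{q^{mn}}=\F_q(\sigma)$. An $m$-dimensional $\F_q$-subspace $W$ is \emph{$\sigma$-splitting} if $W,\sigma W,\ldots,\sigma^{n-1}W$ together span $\F_{q^{mn}}$.
\end{Def}

For example, the subfield $\F_{q^m}$ is $\sigma$-splitting. The conjecture asserts that there are
\[
\frac{q^{mn}-1}{q^m-1}\,q^{m(m-1)(n-1)}
\]
such subspaces. We obtain this as Corollary \ref{ssc} of the flag formula, Theorem \ref{main}.

The proof in \cite{CT} verifies the flag formula against a recursion whose two sides are $r$-fold sums, where $r$ is the length of the flag. Other proofs treat special cases. Bender, Coley, Robbins and Rumsey \cite{BCRR} had already counted subspaces by profile (see Section \ref{profiles}) using M\"obius inversion. Krishnaswamy and Pillai \cite{KP} count multisequences with independent shifts by a matrix construction. Arora, Ram and Venkateswarlu \cite{ARV} count splitting subspaces using Brunovsk\'y's normal form and Wimmer's completion theorem, and Ram \cite{R} extends that approach to profiles.

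Our proof uses none of these results. It rests on one observation: on the hyperplane spanned by $1,\sigma,\ldots,\sigma^{N-2}$ in $\F_{q^N}=\F_q(\sigma)$, multiplying by $\sigma$ is just multiplying polynomials by $x$. Averaging over hyperplanes then gives the ratio between the counts in degrees $N$ and $N-1$. The closest precedent we know is \cite[Theorem 3.6]{KP}, which also rescales by a field element in order to lower the degree by one. A double count analogous to ours, with subsets in place of subspaces, appears in \cite[Section 5]{CT}.

Section \ref{rec} derives two relations among the numbers of flags, and Section \ref{sol} solves them. The last two sections treat profiles and the case $q=1$.

\section{Recursion}\label{rec}

For each $N\geq2$, fix any $\sigma=\sigma_N$ with $\F_{q^N}=\F_q(\sigma)$. No relation between the generators for different $N$ is assumed. All subspaces are over $\F_q$. We write $[n]=(q^n-1)/(q-1)$, and $\gauss{n}{k}$ for the $q$-binomial coefficient, taken to be $0$ unless $0\leq k\leq n$.

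We need two classical facts about the field; the second goes back to Singer \cite{S}.

\begin{Prop}\label{field}
The only subspaces $W$ of $\F_{q^N}$ with $\sigma W\subseteq W$ are $0$ and $\F_{q^N}$. Multiplication by nonzero field elements permutes the hyperplanes of $\F_{q^N}$ transitively.
\end{Prop}

\begin{proof}
Such a $W$ is an ideal of the field $\F_q[\sigma]$. If $\lambda$ is a nonzero linear functional, the $q^N$ functionals $v\mapsto\lambda(\alpha v)$, for $\alpha\in\F_{q^N}$, are distinct, so every functional is one of them. Taking kernels gives transitivity.
\end{proof}

\begin{Def}
A \emph{type} is a sequence $\bt=((a_1,b_1),\ldots,(a_r,b_r))$ of pairs of integers with $r\geq1$ and
\[
a_1>b_1\geq a_2>b_2\geq\cdots\geq a_r>b_r\geq0.
\]
Put $a_{r+1}=0$, $c_i=a_i-a_{i+1}$ and $d_i=a_i-b_i$, so that $1\leq d_i\leq c_i$. A \emph{flag of type $\bt$} is a tuple of subspaces $(W_1,\ldots,W_r)$ with
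\[
\dim W_i=a_i,\qquad \dim(W_i+\sigma W_i)=a_i+d_i,\qquad W_{i-1}\supseteq W_i+\sigma W_i\quad(i\geq2).
\]
For $N>a_1$, let $F_N(\bt)$ be the number of flags of type $\bt$ in $\F_{q^N}$.
\end{Def}

Since $\dim(W+\sigma W)=2\dim W-\dim(W\cap\sigma^{-1}W)$, the middle condition says that $\dim(W_i\cap\sigma^{-1}W_i)=b_i$. Thus $F_N(\bt)$ is the number written $|[(a_1,b_1),\ldots,(a_r,b_r)]|$ in \cite{CT}. The definition of a flag also makes sense in $\F_q[x]$, with $x$ in place of $\sigma$. We call flags there \emph{polynomial flags}.

The first relation lowers $N$.

\begin{Lem}\label{lowerN}
If $N>a_1+d_1$, then
\[
\frac{[N-a_1-d_1]}{[N]}\,F_N(\bt)=\frac{[N-1-a_1]}{[N-1]}\,F_{N-1}(\bt).
\]
\end{Lem}

\begin{proof}
Let $P_k$ be the space of polynomials of degree less than $k$. We show that both sides count the polynomial flags of type $\bt$ with $W_1\subseteq P_{N-2}$.

Let $M$ be $N-1$ or $N$. Evaluation at $\sigma=\sigma_M$ identifies $P_M$ with $\F_{q^M}$, and on the hyperplane $H=P_{M-1}$ it turns multiplication by $x$ into multiplication by $\sigma$. So the flags of type $\bt$ in $\F_{q^M}$ with $W_1\subseteq H$ are exactly the polynomial flags of type $\bt$ with $W_1\subseteq P_{M-1}$.

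Multiplication by a nonzero field element preserves types. By Proposition \ref{field}, the number of flags of type $\bt$ for which a given hyperplane contains $W_1$ is therefore the same for all $[M]$ hyperplanes, and likewise for $W_1+\sigma W_1$. A $k$-dimensional subspace lies in $[M-k]$ hyperplanes. Counting pairs of a flag and a hyperplane gives
\begin{align*}
\#\{\text{flags with }W_1\subseteq H\}&=\frac{[M-a_1]}{[M]}\,F_M(\bt),\\
\#\{\text{flags with }W_1+\sigma W_1\subseteq H\}&=\frac{[M-a_1-d_1]}{[M]}\,F_M(\bt).
\end{align*}
For $M=N-1$, the first line counts the polynomial flags with $W_1\subseteq P_{N-2}$. For $M=N$, the second counts those with $W_1+xW_1\subseteq P_{N-1}$, which is the same condition.
\end{proof}

The second relation lowers $r$. It uses the partition by $\dim(W_1\cap\sigma^{-1}W_1)$ from \cite[Proposition 2.2]{CT}, applied to the largest subspace only. For $1\leq d\leq c_1$, let $\bt_d$ be $\bt$ with its first pair replaced by $(a_1,a_1-d)$. For $r\geq2$, let $\bt'$ be $\bt$ with its first pair deleted.

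\begin{Lem}\label{lowerr}
If $N>a_1$, then
\[
\sum_{d=1}^{c_1}F_N(\bt_d)=
\begin{cases}
\displaystyle\gauss{N}{a_1}&\text{if }r=1,\\[3ex]
\displaystyle\gauss{N-a_2-d_2}{c_1-d_2}F_N(\bt')&\text{if }r\geq2.
\end{cases}
\]
\end{Lem}

\begin{proof}
The right side counts the ways to choose a flag $(W_2,\ldots,W_r)$ of type $\bt'$ and then an $a_1$-dimensional subspace $W_1\supseteq W_2+\sigma W_2$. (When $r=1$, read $W_2=0$.) The space $W_1\cap\sigma^{-1}W_1$ contains $W_2$, and it is not all of $W_1$ by Proposition \ref{field}. So its dimension is $a_1-d$ with $1\leq d\leq c_1$. Sorting by $d$ gives the left side.
\end{proof}

To connect flags with splitting subspaces, write $W^{(j)}=W+\sigma W+\cdots+\sigma^{j-1}W$.

\begin{Prop}\label{krylov}
Let $n\geq2$, and let $\mu_1\geq\cdots\geq\mu_n\geq1$ be integers with sum at most $N$. Let $\bt$ be the type with $r=n-1$, $a_i=\mu_1+\cdots+\mu_{n-i}$ and $d_i=\mu_{n-i+1}$. Then $F_N(\bt)$ is the number of subspaces $W$ with $\dim W^{(j)}=\mu_1+\cdots+\mu_j$ for $1\leq j\leq n$.
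\end{Prop}

\begin{proof}
Such a $W$ gives the flag $(W^{(n-1)},\ldots,W^{(1)})$ of type $\bt$. Conversely, in a flag of type $\bt$ the equality $a_i+d_i=a_{i-1}$ forces $W_{i-1}=W_i+\sigma W_i$ for $i\geq2$. Hence $W_i=W^{(n-i)}$ and $W_1+\sigma W_1=W^{(n)}$ for $W=W_r$, and these spaces have the required dimensions.
\end{proof}

\section{Solution to the Recursion}\label{sol}

We use two standard identities. The first holds for all integers $n,k,j$:
\begin{equation}\label{tri}
\gauss{n}{k}\gauss{k}{j}=\gauss{n}{j}\gauss{n-j}{k-j}.
\end{equation}
Both sides count nested pairs of subspaces of dimensions $j$ and $k$ in $\F_q^n$, and both vanish unless $0\leq j\leq k\leq n$. The second is a case of the $q$-Vandermonde sum, for $n\geq0$ and $c\geq1$:
\begin{equation}\label{van}
\sum_{d=1}^{c}q^{d(d-1)}\gauss{n}{d-1}\gauss{c}{d}=\gauss{n+c}{c-1}.
\end{equation}
Here the $d$th term counts the $(c-1)$-dimensional subspaces of $\F_q^{n+c}$ that meet a fixed $c$-dimensional subspace in dimension $c-d$.

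\begin{Thm}[Chen--Tseng]\label{main}
Let $\bt$ be a type and $N>a_1$. Put $a_0=N$ and $c_0=N-a_1$. Then
\begin{equation}\label{formula}
F_N(\bt)=\frac{[N]}{[a_r]}\prod_{i=1}^{r}q^{d_i(d_i-1)}\gauss{c_{i-1}-1}{d_i-1}\gauss{c_i}{d_i}.
\end{equation}
Equivalently, in the form given in \cite{CT},
\begin{equation}\label{original}
F_N(\bt)=\frac{[N]}{[a_1]}\,
\frac{\displaystyle\prod_{i=1}^{r}\gauss{a_{i-1}-a_i-1}{a_i-b_i-1}\gauss{a_i}{b_i}\gauss{b_i}{a_{i+1}}}
{\displaystyle\prod_{i=1}^{r-1}\gauss{a_i-1}{a_{i+1}-1}}\;
q^{\sum_{i=1}^r(a_i-b_i)(a_i-b_i-1)}.
\end{equation}
\end{Thm}

The two forms agree because \eqref{tri} gives
\[
\gauss{a_i}{b_i}\gauss{b_i}{a_{i+1}}=\gauss{a_i}{a_{i+1}}\gauss{c_i}{d_i}
\qquad\text{and, for }i<r,\qquad
\gauss{a_i}{a_{i+1}}=\frac{[a_i]}{[a_{i+1}]}\gauss{a_i-1}{a_{i+1}-1},
\]
and the ratios $[a_i]/[a_{i+1}]$ telescope to $[a_1]/[a_r]$.

\begin{Cor}[Splitting Subspace Conjecture]\label{ssc}
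Let $m\geq1$, $n\geq2$ and $N\geq mn$. The number of $m$-dimensional subspaces $W$ of $\F_{q^N}$ for which the sum $W+\sigma W+\cdots+\sigma^{n-1}W$ is direct equals
\[
\frac{[N]}{[m]}\gauss{N-mn+m-1}{m-1}q^{m(m-1)(n-1)}.
\]
In particular, $\F_{q^{mn}}$ has $\frac{[mn]}{[m]}q^{m(m-1)(n-1)}$ $\sigma$-splitting subspaces.
\end{Cor}

\begin{proof}
Take $\mu_1=\cdots=\mu_n=m$ in Proposition \ref{krylov}. Then $c_i=d_i=m$ for $1\leq i\leq n-1$, so every $q$-binomial in \eqref{formula} equals $1$, except possibly the one involving $c_0=N-mn+m$.
\end{proof}

The last assertion is trivially true for $n=1$ as well.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_N(\bt)$ be the right side of \eqref{formula}. Separating the factor with $i=1$, we have
\[
G_N(\bt_d)=[N]\,Q\,q^{d(d-1)}\gauss{N-a_1-1}{d-1}\gauss{c_1}{d},
\qquad
Q=\frac1{[a_r]}\prod_{i=2}^{r}q^{d_i(d_i-1)}\gauss{c_{i-1}-1}{d_i-1}\gauss{c_i}{d_i},
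\]
where $Q$ depends on neither $N$ nor $d$. We first check that $G$ satisfies both relations of Section \ref{rec}.

The relation in Lemma \ref{lowerN} reduces to the identity $[n-k]\gauss{n}{k}=[n]\gauss{n-1}{k}$, with $n=N-a_1-1$ and $k=d_1-1$.

For the relation in Lemma \ref{lowerr}, identity \eqref{van} gives
\begin{equation}\label{total}
\sum_{d=1}^{c_1}G_N(\bt_d)=[N]\,Q\gauss{N-a_2-1}{c_1-1}.
\end{equation}
If $r=1$, this is $\frac{[N]}{[a_1]}\gauss{N-1}{a_1-1}=\gauss{N}{a_1}$, as required. If $r\geq2$, then $G_N(\bt')$ is obtained from $[N]\,Q$ by replacing the factor $\gauss{c_1-1}{d_2-1}$ with $\gauss{N-a_2-1}{d_2-1}$. By \eqref{tri},
\[
\gauss{N-a_2-1}{c_1-1}\gauss{c_1-1}{d_2-1}=\gauss{N-a_2-1}{d_2-1}\gauss{N-a_2-d_2}{c_1-d_2},
\]
so \eqref{total} equals $\gauss{N-a_2-d_2}{c_1-d_2}G_N(\bt')$, again as required.

We now prove $F_N(\bt_d)=G_N(\bt_d)$ for all $1\leq d\leq c_1$, assuming the theorem for smaller values of $N+r$.
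\begin{itemize}
\item If $d>N-a_1$, both sides vanish, since $W_1+\sigma W_1$ cannot have dimension $a_1+d$ and $\gauss{N-a_1-1}{d-1}=0$.
\item If $d<N-a_1$, then $N-1>a_1$, and $F_{N-1}(\bt_d)=G_{N-1}(\bt_d)$ by induction. The relation in Lemma \ref{lowerN} gives $F_N(\bt_d)=G_N(\bt_d)$.
\item At most one value remains, namely $d=N-a_1$. The relation in Lemma \ref{lowerr}, together with $F_N(\bt')=G_N(\bt')$ when $r\geq2$, gives $\sum_dF_N(\bt_d)=\sum_dG_N(\bt_d)$. All the other terms agree, so this one does too.
\end{itemize}
When $r=1$ and $N=a_1+1$ the induction hypothesis is not used, so the argument includes its own base case. Taking $d=d_1$ proves the theorem.
\end{proof}

\section{Special Case: Profiles}\label{profiles}

Let $\mu=(\mu_1,\ldots,\mu_n)$ be a partition of $N$ with $n\geq2$ positive parts. A subspace $W$ has \emph{profile} $\mu$ if $\dim W^{(j)}=\mu_1+\cdots+\mu_j$ for $1\leq j\leq n$. As noted in \cite{R}, Theorem \ref{main} contains the following formula of \cite{BCRR}.

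\begin{Prop}
The number of subspaces of $\F_{q^N}$ with profile $\mu$ is
\[
\frac{[N]}{[\mu_1]}\prod_{j=2}^{n}q^{\mu_j(\mu_j-1)}\gauss{\mu_{j-1}}{\mu_j}.
\]
\end{Prop}

\begin{proof}
For the type in Proposition \ref{krylov} we have $a_r=\mu_1$, $c_i=\mu_{n-i}$ and $d_i=c_{i-1}$. So every factor $\gauss{c_{i-1}-1}{d_i-1}$ in \eqref{formula} equals $1$, and the remaining factors are those displayed.
\end{proof}

\section{A $q=1$ analogue}

Chen and Tseng observe that their formula at $q=1$ counts flags of subsets \cite[Section 5]{CT}. The proof above covers this case too. Replace subspaces of $\F_{q^N}$ by subsets of $\mathbb{Z}/N\mathbb{Z}$, dimension by cardinality, sum by union, and $\sigma$ by the rotation $v\mapsto v+1$.

The hyperplanes become the complements of single points, which the rotations permute transitively. No nonempty proper subset is stable under $\sigma$. The role of $P_k$ is played by $\{0,\ldots,k-1\}\subseteq\mathbb{Z}$, and the rotation of $\mathbb{Z}/M\mathbb{Z}$ agrees with the shift of $\mathbb{Z}$ on $\{0,\ldots,M-2\}$. Lemmas \ref{lowerN} and \ref{lowerr} therefore hold with $q=1$, by the same proofs. So do the polynomial identities \eqref{tri} and \eqref{van}. The same induction then shows that, for $N>a_1$, the number of flags of subsets of type $\bt$ is
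\[
\frac{N}{a_r}\prod_{i=1}^{r}\binom{c_{i-1}-1}{d_i-1}\binom{c_i}{d_i}.
\]

\end{document}
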